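\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\R}{\mathbb R}
\newcommand{\So}{\mathbb S_0}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Nematic droplets with a free surface]{Strong solutions and stability for nematic liquid crystal droplets with a free surface and homeotropic anchoring}
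\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the motion of a three-dimensional nematic droplet in the Beris--Edwards model, with the $Q$-tensor anchored to the normal of the free surface. Local strong solutions exist and are unique for data of any size, any alignment parameter and any value of the surface tension. The spherical droplet carrying a radial hedgehog is exponentially stable if the second variation of its energy is coercive. For small droplets this is the case even without surface tension. The proof rests on a resolvent estimate in the energy space, in which the highest order coupling terms cancel both in the bulk and on the surface.
\end{abstract}
\maketitle

\section{Introduction}

The shape of a drop of nematic liquid crystal and the orientation of the molecules in it determine each other. The molecules meet the surface at a preferred angle, so that bending the surface stores elastic energy in the bulk. Lin and Poon \cite{LP} studied the resulting shape optimization problem among convex drops. For homeotropic anchoring, where the director equals the normal, they found the ball with the radial hedgehog to be the minimizer. Lin and Wang \cite{LW} derived such anchoring conditions from a phase transition model, and Geng and Lin \cite{GL} treated tangential anchoring in the plane. All these results concern equilibria. Here we solve the evolution problem for homeotropic anchoring.

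A director field that is normal to a sphere has a singularity inside. We therefore describe the order by a field $Q$ with values in the space $\So$ of symmetric traceless $3\times3$ matrices, and we use the hydrodynamics of Beris and Edwards \cite{BE}. In the unknown domain $\Om(t)\subset\R^3$ the velocity $u$, the pressure $p$ and $Q$ satisfy
\begin{equation}\label{bulk}
\begin{aligned}
\p_tu+(u\cdot\nabla)u&=\div(\Sigma-\nabla Q\odot\nabla Q),\qquad \div u=0,\\
\p_tQ+(u\cdot\nabla)Q&=S(Q)\nabla u+H,
\end{aligned}
\end{equation}
where $(\nabla Q\odot\nabla Q)_{ij}=\p_iQ:\p_jQ$ and
\[
H=\Delta Q-f_B'(Q),\qquad \Sigma=2\nu(Q)Du-S(Q)^*H-pI .
\]
The viscosity $\nu$ is smooth and positive. The bulk potential $f_B\colon\So\to\R$ is smooth and invariant under rotations; the Landau--de Gennes quartic is the main example. If $Du$ and $Wu$ are the symmetric and skew parts of $\nabla u$, then $S(Q)\nabla u$ is the traceless part of
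\[
(\xi Du+Wu)(Q+\tfrac13I)+(Q+\tfrac13I)(\xi Du-Wu)-2\xi(Q+\tfrac13I)(Q:\nabla u),
\]
with alignment parameter $\xi\in\R$, and $S(Q)^*$ is the adjoint of the linear map $S(Q)$. We only use that $S$ is smooth and that $S(Q)W=WQ-QW$ for skew $W$. Other values of the density, the elastic constant and the rotational diffusivity are therefore covered by rescaling $t$, $u$ and $Q$.

Let $n$ be the outer normal of $\Ga(t)=\p\Om(t)$, $V$ its normal velocity and $\kappa=\div_\Ga n$. Fix $s\neq0$ and put $q(n)=s\,q_0(n)$, where $q_0(n)=n\otimes n-\frac13I$. The conditions on $\Ga(t)$ are
\begin{equation}\label{bc}
V=u\cdot n,\qquad Q=q(n),\qquad \Sigma n=\bigl(|\p_nQ|^2-\div_\Ga m-\sigma\kappa\bigr)n .
\end{equation}
Here $\sigma\in\R$ is the surface tension, and the tangent field $m=q'(n)^*\p_nQ$ describes the torque which the liquid crystal exerts on the surface. The stress condition is the natural one for the potential energy
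\[
U=\int_{\Om(t)}\bigl(\tfrac12|\nabla Q|^2+f_B(Q)\bigr)+\sigma|\Ga(t)|,
\]
see Lemma~\ref{work}. It gives the energy law
\begin{equation}\label{energy}
\frac d{dt}\Bigl(\frac12\int_{\Om(t)}|u|^2+U\Bigr)=-\mathcal D,\qquad \mathcal D=\int_{\Om(t)}\bigl(2\nu(Q)|Du|^2+|H|^2\bigr).
\end{equation}

On fixed domains the system \eqref{bulk} is well studied. Paicu and Zarnescu \cite{PZ1,PZ2} constructed global weak solutions in the whole space. Local strong solutions in bounded domains are due to Abels, Dolzmann and Liu \cite{ADL1,ADL2}, to Liu and Wang \cite{LiW} and, for arbitrary $\xi$, to Hieber, Hussein and Wrona \cite{HHW}; see \cite{BGMS} for the half-space. Brandt, Hieber and Roy \cite{BHR} allow for a moving rigid body. Luo and Yu \cite{LY} proved local well-posedness for an inviscid simplified director model with a free surface and surface tension. Free surfaces with strong anchoring have been studied by formal long-wave expansions, see \cite{LCAKT}. We know of no earlier existence theorem for a three-dimensional flow in which the order parameter is anchored to the normal of a free surface.

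The theory of Newtonian free surfaces \cite{Be,So,PS} does not apply to \eqref{bc}. Since $Q=q(n)$, the term $\div_\Ga m$ is a nonlocal operator of third order in the surface. It dominates the surface tension and is of the same order as the viscous stress.

To state the results we describe $\Ga(t)$ by a height function $h$ over a fixed surface $\Ga=\p\Om$. It determines a diffeomorphism $\Theta\colon\Om\to\Om(t)$, defined in Section~\ref{coord}. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{bulk}, \eqref{bc} with
\begin{gather*}
u\circ\Theta\in H^1(0,T;L^2)\cap L^2(0,T;H^2),\qquad p\circ\Theta\in L^2(0,T;H^1),\\
Q\circ\Theta\in H^1(0,T;H^1)\cap L^2(0,T;H^3),\\
h\in H^1(0,T;H^{3/2}(\Ga))\cap L^2(0,T;H^{7/2}(\Ga)).
\end{gather*}
Initial data are \emph{admissible} if the velocity is solenoidal and $Q=q(n)$ holds on the boundary. Distances between states are measured by the norm of $(u\circ\Theta,Q\circ\Theta,h)$ in $H^1\times H^2\times H^{5/2}$.

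\begin{theorem}\label{local}
Let $\xi,\sigma\in\R$, and let $\Om\subset\R^3$ be a bounded domain with smooth connected boundary. For all admissible $u_0\in H^1(\Om;\R^3)$ and $Q_0\in H^2(\Om;\So)$ there is $T>0$ such that \eqref{bulk}, \eqref{bc} has exactly one strong solution on $[0,T]$ with initial state $(u_0,Q_0,\Om)$. The same holds, with the same $T$, for all admissible data near this state, and the solution depends Lipschitz continuously on these data.
\end{theorem}

No compatibility condition on the stress is needed. The regularity of the surface comes from the elasticity, which is why $\sigma$ may vanish or be negative.

Now let $\Om$ be the unit ball $\bB$. A \emph{radial hedgehog} is a smooth solution $Q_*(x)=\omega(|x|)q_0(x/|x|)$ of $\Delta Q_*=f_B'(Q_*)$ with $\omega(1)=s$. Together with $u=0$ it is a stationary solution. Put $s_1=\omega'(1)$ and $s_2=\omega''(1)$. We show in Appendix~\ref{appB} that the second variation of $U$ at fixed volume is
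\begin{equation}\label{second}
\begin{aligned}
\cQ(R,\rho)={}&\int_\bB\bigl(|\nabla R|^2+f_B''(Q_*)[R,R]\bigr)+(\sigma+2s^2)\int_{\p\bB}\bigl(|\nabla_\Ga\rho|^2-2\rho^2\bigr)\\
&-\int_{\p\bB}\bigl(2s(s_1-s)|\nabla_\Ga\rho|^2+\tfrac23s_1s_2\rho^2\bigr).
\end{aligned}
\end{equation}
Here $\rho\in H^{3/2}(\p\bB)$ is the normal displacement, and $R\in H^1(\bB;\So)$ satisfies
\begin{equation}\label{Rbc}
R=-q'(n)\nabla_\Ga\rho-\rho\,\p_nQ_*\quad\text{on }\p\bB .
\end{equation}
We call the droplet $(\bB,Q_*)$ \emph{coercive} if there is $c>0$ such that $\cQ(R,\rho)\ge c\|R\|_{H^1}^2$ for all such pairs with $\rho$ orthogonal to $1,x_1,x_2,x_3$.

\begin{theorem}\label{global}
Let $(\bB,Q_*)$ be coercive. Consider admissible data with volume $|\bB|$ whose barycenter, linear momentum and angular momentum vanish. If their distance $d_0$ from the state $(0,Q_*,\bB)$ is small enough, then the strong solution exists for all $t\ge0$, and for some $c,C>0$
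\[
\|u\circ\Theta(t)\|_{H^1}+\|Q\circ\Theta(t)-Q_*\|_{H^2}+\|h(t)\|_{H^{5/2}}\le Ce^{-ct}d_0 .
\]
The droplet is coercive in each of the following cases.
\begin{itemize}
\item[(i)] $\sigma\ge0$, $f_B=\varepsilon^2f$ with $\varepsilon\le\varepsilon_0(f,s)$, and $Q_*$ is the radial hedgehog close to the harmonic field $s(x\otimes x-\frac13|x|^2I)$.
\item[(ii)] The first integral in \eqref{second} is positive for all $R\in H^1_0(\bB;\So)\setminus\{0\}$, and $\sigma\ge\sigma_0(f_B,Q_*)$.
\end{itemize}
\end{theorem}

Rescaling a ball of radius $\varepsilon$ to $\bB$ multiplies the potential by $\varepsilon^2$. Thus (i) says that small droplets are stable whatever their surface tension $\sigma\ge0$. This has no Newtonian counterpart: without surface tension every Newtonian drop at rest is an equilibrium. In (ii) the hypothesis on $Q_*$ is its strict stability in a rigid container, for which we refer to \cite{Ma}.

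The proof begins with a choice of unknowns in which incompressibility, the kinematic condition and the anchoring condition are all linear (Section~\ref{prelim}). The main step is the resolvent estimate of Section~\ref{resolvent}. Three devices from the theory on fixed domains enter it: the cancellation of the bulk coupling terms \cite{PZ1,PZ2}, the compatibility condition which the equation for $Q$ forces on a Dirichlet boundary \cite{ADL2}, and the elimination of $\Delta Q$ from the stress \cite{LiW}. On the free surface the torque produces a second cancellation. This is not sufficient, because the dissipation does not control the surface. We estimate the low frequencies of $h$ by the kinematic condition and the high frequencies by the normal stress. Section~\ref{linear} turns the estimate into maximal regularity, Section~\ref{nonlinear} treats the nonlinear terms, and Theorem~\ref{local} follows in Section~\ref{prooflocal} by contraction. Theorem~\ref{global} is proved in Section~\ref{decay} and Appendix~\ref{appB}.

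\section{Preliminaries}\label{prelim}

\subsection{Notation}
From now on $\Om$ is a fixed bounded domain with smooth connected boundary $\Ga$ and normal $n$, and $\Pi=I-n\otimes n$. We write $(\nabla u)_{ij}=\p_ju_i$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Om)$, and $|\cdot|_r$ is the norm of $H^r(\Ga)$. Always $T\le1$, and constants do not depend on $T$ unless we say so.

The harmonic extension $\cE$ maps $H^r(\Ga)$ boundedly into $H^{r+1/2}(\Om)$ for $r\ge-\frac12$, see \cite{LM}. If $g$ has mean zero on $\Ga$, we let $\varphi_g$ be the gradient of a harmonic function with $\varphi_g\cdot n=g$. Then
\begin{equation}\label{phig}
\|\varphi_g\|_{H^k}\le C|g|_{k-1/2},\qquad k=0,1,2,3 .
\end{equation}

\subsection{Coordinates}\label{coord}
We use a Hanzawa transformation (cf.\ \cite{PS}) and, as in \cite{Be}, the Piola transform of the velocity. Extend $n$ constantly along the normals, divide by the Jacobian of the normal coordinates, and cut off. This gives a field $N\in C_c^\infty(\R^3;\R^3)$ with $N=n$ on $\Ga$ and $\div N=0$ near $\Ga$. Let $\Phi_\theta$ be its flow. Given $h$, put
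\[
\eta=\cE h,\qquad \Theta(x)=\Phi_{\eta(x)}(x),\qquad F=\nabla\Phi_\theta|_{\theta=\eta}.
\]
Height functions are required to satisfy $\|\eta\|_{C^1}<c_0$, where $c_0$ is so small that $\Theta$ is a diffeomorphism and $\det F=1$ on $\Ga$. Since $N\circ\Theta=FN$, we have $\nabla\Theta=F(I+N\otimes\nabla\eta)$ and $\p_t\Theta=\p_t\eta\,FN$. Hence on $\Ga$
\begin{equation}\label{cof}
(\cof\nabla\Theta)n=F^{-T}(n-\nabla_\Ga h),\qquad \p_t\Theta\cdot(\cof\nabla\Theta)n=\p_th .
\end{equation}
In particular $|\Theta(\Om)|=|\Om|+\int_\Ga h$. Define $v$ by
\[
u\circ\Theta=Av,\qquad A=\nabla\Theta/\det\nabla\Theta .
\]
Then $\div u=0$ becomes $\div v=0$, and $V=u\cdot n$ becomes $\p_th=v\cdot n$.

By \eqref{cof} the anchoring condition reads $Q\circ\Theta=\tilde q(x,\eta,\nabla\eta)$ on $\Ga$, where $\tilde q(x,\theta,\zeta)$ is $q$ evaluated at the unit vector parallel to $\nabla\Phi_\theta(x)^{-T}(n-\Pi\zeta)$. Extend $\tilde q$ smoothly to $x\in\overline\Om$ and set
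\[
B(x)=-\p_\zeta\tilde q(x,0,0),\qquad r=\tilde q+B\zeta,\qquad P=Q\circ\Theta-r(x,\eta,\nabla\eta).
\]
Then
\begin{equation}\label{rzero}
\p_\zeta r(x,0,0)=0\ \text{ in }\overline\Om,\qquad B=q'(n)\Pi\ \text{ on }\Ga,
\end{equation}
and the anchoring condition becomes $P+B\nabla_\Ga h=0$ on $\Ga$.

\subsection{Function spaces}
For $k=0,1,2$ let
\[
X_k=\bigl\{z=(v,P,h)\in H^k\times H^{k+1}\times H^{k+3/2}(\Ga):\ \div v=0,\ P+B\nabla_\Ga h=0\text{ on }\Ga\bigr\}.
\]
On the time interval $(0,T)$ we use
\[
\bE=H^1(X_0)\cap L^2(X_2),\qquad \bV=H^1(L^2)\cap L^2(H^2),\qquad \bU=H^1(H^1)\cap L^\infty(H^2).
\]
The norms of $\bE$ and $\bV$ include $\|z(0)\|_{X_1}$ and $\|y(0)\|_{H^1}$, respectively. Strong solutions correspond to $z\in\bE$.

A function $b$ on $(0,T)\times\Ga$, extended by zero to all times, belongs to $\bG$ if
\[
\|b\|_\bG^2=\|b\|_{L^2(H^{1/2}(\Ga))}^2+\int_0^\infty\|\delta_\tau b\|^2_{L^2(\R\times\Ga)}\frac{d\tau}{\tau^{3/2}}<\infty,\qquad \delta_\tau b=b(\cdot+\tau)-b .
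\]
The last term is the square of the $H^{1/4}(\R;L^2(\Ga))$ seminorm. Finally $\bW$ is the space of all $G\in L^2(H^1)$ with $G|_\Ga\in\bG$. To $z$ we associate
\[
Z=(P,\eta,\nabla\eta),\qquad w=\cE(v\cdot n),\qquad y=(v,w,\nabla Z).
\]
As $v$ is solenoidal, $|v\cdot n|_{-1/2}\le C\|v\|$. Therefore $\|w\|_{H^k}\le C\|v\|_{H^k}$ for $k=0,1,2$, and $\|y\|_\bV\le C\|z\|_\bE$.

\subsection{Inequalities and elliptic estimates}
For $\alpha\in\bU$ put
\[
[\alpha]=\|\alpha(0)\|_{L^\infty}+\|\nabla\alpha(0)\|_{L^3}+T^{1/4}\|\alpha\|_\bU .
\]

\begin{lemma}\label{products}
The following estimates hold:
\begin{gather}
\|y\|_{L^\infty(H^1)}+\|\nabla y\|_\bW\le C\|y\|_\bV,\label{p1}\\
\|\alpha g\|_{L^2(L^2)}\le C[\alpha]\,\|g\|_{L^2(L^2)},\qquad \|\alpha G\|_\bW\le C[\alpha]\,\|G\|_\bW,\label{p2}\\
\|y_1\nabla y_2\|_{L^2(L^2)}\le CT^{1/4}\|y_1\|_{L^\infty(H^1)}\|y_2\|_\bV,\label{p3}\\
\|y_1y_2y_3\|_{L^2(L^2)}\le CT^{1/2}\prod_{i}\|y_i\|_\bV,\qquad \|y_1y_2\|_\bW\le CT^{1/4}\|y_1\|_\bV\|y_2\|_\bV.\label{p4}
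\end{gather}
In particular $\|Z\|_\bU+\|z\|_{C([0,T];X_1)}\le C\|z\|_\bE$.
\end{lemma}

\begin{proof}
Subtract from $y$ a fixed extension of $y(0)$, reflect the remainder at $t=T$, and continue it by zero. This extends $y$ to $H^1(\R;L^2)\cap L^2(\R;H^2)$ with a bound independent of $T$. Hence $y\in C(H^1)$ and $\nabla y\in H^{1/2}(\R;L^2)\cap L^2(\R;H^1)$. Apply $|g|_0^2\le C\|g\|\,\|g\|_{H^1}$ to the Fourier transform in time to get $\nabla y|_\Ga\in H^{1/4}(\R;L^2(\Ga))$. Characteristic functions of half-lines are bounded multipliers on this space \cite[Ch.~1, \S11]{LM}, and \eqref{p1} follows.

We have $\|\alpha(t)-\alpha(t')\|_{H^1}\le|t-t'|^{1/2}\|\alpha\|_\bU$. The inequality $\|g\|_{L^\infty}+\|\nabla g\|_{L^3}\le C\|g\|_{H^1}^{1/2}\|g\|_{H^2}^{1/2}$ then gives
\begin{equation}\label{osc}
\|\alpha(t)-\alpha(0)\|_{L^\infty}+\|\nabla\alpha(t)-\nabla\alpha(0)\|_{L^3}\le CT^{1/4}\|\alpha\|_\bU .
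\end{equation}
This proves \eqref{p2} except for the seminorm in time. Continue $\alpha$ constantly outside $[0,T]$ and write $\delta_\tau(\alpha G)=\alpha(\cdot+\tau)\delta_\tau G+(\delta_\tau\alpha)G$. As $H^1(\Om)$ has traces in $L^4(\Ga)$, the last term is at most $C\min(\tau,T)^{1/2}\|\alpha\|_\bU\|G\|_{L^2(H^1)}$ in $L^2(\R\times\Ga)$. It remains to use
\begin{equation}\label{int}
\int_0^\infty\min(\tau,T)\,\tau^{-3/2}\,d\tau=4T^{1/2}.
\end{equation}

The embedding $H^1\subset L^6$ and the bound $\|\nabla y\|_{L^4(L^3)}\le C\|y\|_\bV$ give \eqref{p3} and \eqref{p4}, again except for the seminorm. For $y$ extended by zero we claim that
\[
\|\delta_\tau y\|^2_{L^2(\R;H^1)}\le C\min(\tau,T)\|y\|_\bV^2 .
\]
On $(0,T-\tau)$ this follows from $\|g\|_{H^1}^2\le C\|g\|\,\|g\|_{H^2}$. The rest of the support has measure $2\min(\tau,T)$, and there we use \eqref{p1}. Consequently $\delta_\tau(y_1y_2)$ is at most $C\min(\tau,T)^{1/2}\|y_1\|_\bV\|y_2\|_\bV$ in $L^2(\R\times\Ga)$, and \eqref{int} completes the proof.
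\end{proof}

\begin{lemma}\label{lift}
There is a linear map $\cR\colon\bG\to H^1(H^1)\cap L^2(H^3)$, bounded independently of $T$, such that $\cR b|_{t=0}=0$ and
\[
\cR b=0,\qquad\nabla\cR b=0,\qquad\nabla^2\cR b=b\,n\otimes n\qquad\text{on }\Ga .
\]
\end{lemma}

\begin{proof}
Let $\varrho$ be the distance to $\Ga$ and $\chi(\varrho)$ a cut-off equal to $1$ near $0$. In normal coordinates put
\[
\cR b=\tfrac12\chi(\varrho)\varrho^2\exp\bigl(-\varrho(1-\Delta_\Ga+\p_t)^{1/2}\bigr)b .
\]
Expand in eigenfunctions of $-\Delta_\Ga$, with eigenvalues $\mu_j$, and take the Fourier transform in time. The square root becomes $\ell=(1+\mu_j+i\tau)^{1/2}$, and $\operatorname{Re}\ell\ge|\ell|/\sqrt2$. For $k\le3$,
\[
\int_0^\infty|\ell|^{2(3-k)}\bigl|\p_\varrho^k(\varrho^2e^{-\varrho\ell})\bigr|^2d\varrho\le C|\ell| .
\]
Since $\|b\|_\bG^2$ is comparable to $\sum_j\int|\ell|\,|\hat b_j|^2d\tau$ and $|\tau|\le|\ell|^2$, the bound follows. The symbol is bounded and holomorphic for $\operatorname{Im}\tau<0$. So $\cR b$ vanishes for $t\le0$ by the Paley--Wiener theorem.
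\end{proof}

The next lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{stokes}
Let $\nu$ and $S$ be coefficients in $H^2(\Om)$ with $\min\nu>0$, and put $\mathbb A\nabla v=2\nu Dv+S^*S\nabla v$. Let $f\in L^2$ and $M\in H^1$. Suppose that $v\in H^1$ is solenoidal, that $v\cdot n\in H^{3/2}(\Ga)$, and that
\[
(\mathbb A\nabla v-M,\nabla\varphi)=(f,\varphi)
\]
for all solenoidal $\varphi\in H^1$ with $\varphi\cdot n=0$. Then $v\in H^2$, and there is $p\in H^1$ such that $-\div(\mathbb A\nabla v-M)+\nabla p=f$ in $\Om$. Moreover $\Pi(\mathbb A\nabla v-M)n=0$ on $\Ga$ and
\[
\|v\|_{H^2}+\|\nabla p\|\le C\bigl(\|f\|+\|M\|_{H^1}+|v\cdot n|_{3/2}+\|v\|_{H^1}\bigr).
\]
\end{lemma}

For $z\in X_0$ we split $P=P_h+P_D$, where $P_h=-\cE(B\nabla_\Ga h)$ and $P_D\in H^1_0$. The linearized torque term is
\[
KP=\div_\Ga(B^*\p_nP),\qquad\text{and we put}\quad \cK h=KP_h .
\]

\begin{lemma}\label{third}
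The operator $\cK$ is self-adjoint and nonnegative in $L^2(\Ga)$, it annihilates constants, and $1+\cK\colon H^{r+3}(\Ga)\to H^r(\Ga)$ is an isomorphism for every $r$. For $|r|\le3$ the norm $|(1+\cK)^{r/3}g|_0$ is equivalent to $|g|_r$.
\end{lemma}

\begin{proof}
Green's formula gives $\langle\cK h,g\rangle=(\nabla P_h,\nabla P_g)$. The map $\p_n\cE$ is a classical pseudodifferential operator with principal symbol $|\zeta|$ \cite[Ch.~7, \S11]{Ta}. Hence $\cK$ has the principal symbol $|\zeta|\,|B\zeta|^2=2s^2|\zeta|^3$ and is elliptic of order three. The last assertion follows by interpolation and duality.
\end{proof}

\subsection{The principle of virtual work}
Consider a one-parameter family of domains and tensor fields with $Q=q(n)$ on the boundary. Let $\varphi$ be a solenoidal field whose normal component is the normal velocity of the family. Let $Q'$ be the derivative of $Q$ in the parameter plus $(\varphi\cdot\nabla)Q$. The normal changes at the rate $-(\nabla_\Ga\varphi)^Tn$ along $\varphi$, so that
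\begin{equation}\label{var}
Q'=-q'(n)(\nabla_\Ga\varphi)^Tn\quad\text{on the boundary.}
\end{equation}
By the transport theorem the derivative of $U$ is
\[
\delta U(\varphi,Q')=\int\bigl(\nabla Q:\nabla Q'+f_B'(Q):Q'-(\nabla Q\odot\nabla Q):\nabla\varphi\bigr)+\sigma\oint\kappa\,\varphi\cdot n .
\]
These formulas are classical for smooth families. They extend, for almost every value of the parameter, to families $z\in\bE$ with $\p_th=v\cdot n$. Indeed, $h$, $P_D$ and the tangential field $v-\varphi_{\p_th}$ can be approximated separately by smooth functions, and then $\varphi\circ\Theta$ converges in $L^2(H^2)$ and $Q'\circ\Theta$ in $L^2(H^1)$.

\begin{lemma}\label{work}
Consider a strong solution and write $\dot u=\p_tu+(u\cdot\nabla)u$. For almost every $t$, all solenoidal $\varphi\in H^2(\Om(t))$ and all $Q'\in H^1(\Om(t);\So)$ satisfying \eqref{var},
\begin{equation}\label{vw}
\int\dot u\cdot\varphi+\delta U(\varphi,Q')=-\int2\nu Du:D\varphi-\int H:\bigl(Q'-S(Q)\nabla\varphi\bigr).
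\end{equation}
The energy law \eqref{energy} holds, and volume, linear momentum and angular momentum are conserved.
\end{lemma}

\begin{proof}
For a tangent vector $X$ the anchoring condition gives
\[
X\cdot(\nabla Q\odot\nabla Q)n=m\cdot\p_Xn=X\cdot\p_mn .
\]
By \eqref{bc} the total traction $(\Sigma-\nabla Q\odot\nabla Q)n$ therefore equals $-(\div_\Ga m)n-\p_mn-\sigma\kappa n$. Its integral against $\varphi$ is $\oint n\cdot\p_m\varphi-\sigma\oint\kappa\,\varphi\cdot n$. On the other hand, \eqref{var} gives
\[
\int\bigl(\nabla Q:\nabla Q'+f_B'(Q):Q'\bigr)=-\int H:Q'-\oint n\cdot\p_m\varphi .
\]
Testing the momentum equation with $\varphi$ and adding, we obtain \eqref{vw}. The choice $\varphi=u$, $Q'=\p_tQ+(u\cdot\nabla)Q$ yields \eqref{energy}. Now let $\varphi=a+Wx$ with $W$ skew, and $Q'=WQ-QW$. Then $\delta U=0$ by frame invariance, and the right-hand side of \eqref{vw} vanishes. Hence $\frac d{dt}\int u\cdot\varphi=\int\dot u\cdot\varphi=0$. The volume is constant because $\div u=0$.
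\end{proof}

\section{The resolvent problem in the energy space}\label{resolvent}

Fix $Q^\circ\in H^2(\Om;\So)$ with $Q^\circ=q(n)$ on $\Ga$. In this section and the next, $\nu$ and $S$ stand for $\nu(Q^\circ)$ and $S(Q^\circ)$, and
\[
\Lambda=\Lambda(z)=2\nu Dv-S^*\Delta P .
\]
For $z\in X_2$ let $p(z)\in H^1$ be the solution of $\Delta p=\div\div\Lambda$ with $p=n\cdot\Lambda n+KP$ on $\Ga$. We define an operator in $X_0$ by
\begin{gather*}
\cA z=\bigl(\div\Lambda-\nabla p(z),\ \Delta P+S\nabla v,\ v\cdot n\bigr),\\
D(\cA)=\bigl\{z\in X_2:\ \Pi\Lambda n=0,\ \ \Delta P+S\nabla v+B\nabla_\Ga(v\cdot n)=0\ \text{ on }\Ga\bigr\}.
\end{gather*}
The second condition says that $\cA z\in X_0$. All spaces are complexified, with scalar products linear in the first argument.

\begin{prop}\label{sector}
For $\operatorname{Re}\lambda\ge1$ the map $\lambda-\cA\colon D(\cA)\to X_0$ is bijective, and
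\[
|\lambda|\,\|z\|_{X_0}+\|z\|_{X_2}+\|p(z)\|_{H^1}\le C\|(\lambda-\cA)z\|_{X_0}.
\]
\end{prop}

\begin{proof}
Let $\mathbf f=(f,G,k)\in X_0$. The equation $(\lambda-\cA)z=\mathbf f$ means
\begin{equation}\label{res}
\begin{gathered}
\lambda v-\div\Lambda+\nabla p=f,\qquad \lambda P-\Delta P-S\nabla v=G\qquad\text{in }\Om,\\
\lambda h-v\cdot n=k,\qquad (\Lambda-pI)n+(KP)n=0\qquad\text{on }\Ga .
\end{gathered}
\end{equation}

\medskip\noindent\textit{Step 1: Existence and regularity for $\lambda=1$.}
Let $\mathcal V$ be the space of all $(\varphi,R,g)\in X_0$ with $\varphi\in H^1$ and $g=\varphi\cdot n$. We look for $z\in(0,G,k)+\mathcal V$ such that
\[
(v,\varphi)+(2\nu Dv,D\varphi)+(P-G-S\nabla v,R-S\nabla\varphi)+(\nabla P,\nabla R)=(f,\varphi)
\]
for all $(\varphi,R,g)\in\mathcal V$. The associated quadratic form controls $\|\varphi\|_{H^1}$ by Korn's inequality, and then $\|R\|_{H^1}$. It also controls $|g|_{3/2}$, because $B$ is injective on tangent vectors. The Lax--Milgram lemma provides $z$, with $\|z\|_{X_0}+\|v\|_{H^1}\le C\|\mathbf f\|_{X_0}$.

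Test functions $(0,R,0)$ give $\Delta P=P-G-S\nabla v$. By Green's formula, $(\Delta P,R)+(\nabla P,\nabla R)=\langle KP,g\rangle$ for a general test function. Hence
\begin{equation}\label{weak}
(v-f,\varphi)+(\Lambda,\nabla\varphi)+\langle KP,\varphi\cdot n\rangle=0,\qquad \Lambda=\mathbb A\nabla v-S^*(P-G),
\end{equation}
for all solenoidal $\varphi\in H^1$ with $\varphi\cdot n\in H^{3/2}(\Ga)$.

Now $S^*(P-G)\in H^1$ and $v\cdot n=h-k\in H^{3/2}(\Ga)$. Lemma~\ref{stokes} yields $v\in H^2$, a pressure $p\in H^1$, the first equation of \eqref{res}, and $\Pi\Lambda n=0$. It follows that $\Delta P_D=\Delta P\in H^1$, so that $P_D\in H^3$. Taking $\varphi=\varphi_g$ in \eqref{weak} shows that $n\cdot\Lambda n-p+KP$ is constant. We absorb this constant in $p$; then $\int_\Ga p=\int_\Ga n\cdot\Lambda n$. Thus
\[
\cK h=p-n\cdot\Lambda n-KP_D\in H^{1/2}(\Ga).
\]
Lemma~\ref{third} gives $h\in H^{7/2}(\Ga)$ and hence $P_h\in H^3$. We have found a solution $z\in D(\cA)$ with
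\begin{equation}\label{ell}
\|z\|_{X_2}+\|p\|_{H^1}\le C\|\mathbf f\|_{X_0}.
\end{equation}

\medskip\noindent\textit{Step 2: Cancellation of the coupling terms.}
Let $\operatorname{Re}\lambda\ge1$ and let $z\in D(\cA)$ solve \eqref{res}. Put
\[
\mathcal I=-(\Delta P,S\nabla v)+\langle KP,v\cdot n\rangle,\qquad e=\|\mathbf f\|_{X_0}\|z\|_{X_0}.
\]
Testing the first equation with $v$ gives
\[
\lambda\|v\|^2+(2\nu Dv,Dv)+\mathcal I=(f,v).
\]
The field $\lambda P-G=\Delta P+S\nabla v$ has the trace $-B\nabla_\Ga(v\cdot n)$. Hence Green's formula gives
\[
\bigl(\nabla P,\nabla(\lambda P-G)\bigr)=-\|\Delta P\|^2+\mathcal I .
\]
Both the bulk part and the surface part of $\mathcal I$ drop out of the sum:
\[
\lambda\|v\|^2+\bar\lambda\|\nabla P\|^2+(2\nu Dv,Dv)+\|\Delta P\|^2=(f,v)+(\nabla P,\nabla G).
\]
Taking real parts and using Korn's inequality, and then taking absolute values, we obtain
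\begin{equation}\label{diss}
d^2:=\|v\|_{H^1}^2+\|\Delta P\|^2\le Ce,\qquad \|v\|^2\le\|\nabla P\|^2+Ce/|\lambda| .
\end{equation}

\medskip\noindent\textit{Step 3: The estimate for $P_D$.}
Split $G=P_k+G_D$. Then $\lambda P_D-G_D=\Delta P+S\nabla v-P_{v\cdot n}$. This function lies in $H^1_0$, and its $L^2$-norm is at most $Cd$ because $\|P_g\|\le C|g|_{1/2}$. Therefore
\begin{equation}\label{PD}
|\lambda|\,\|\nabla P_D\|^2=\bigl|(\nabla G_D,\nabla P_D)-(\lambda P_D-G_D,\Delta P)\bigr|\le Ce .
\end{equation}

\medskip\noindent\textit{Step 4: The estimate for $h$.}
Let $\mu=\beta|\lambda|^{1/2}$, with $\beta\ge2$ to be chosen. Let $g$ be the component of $h$ in the spectral subspace on which $(1+\cK)^{1/3}>\mu$. For the low frequencies we use $\lambda h=v\cdot n+k$ and Lemma~\ref{third}:
\[
|h-g|_{3/2}\le C\bigl(\mu d+\|\mathbf f\|_{X_0}\bigr)/|\lambda| .
\]
The function $g$ has mean zero, so we may test the first equation with $\varphi_g$. This gives
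\[
\langle\cK h,g\rangle=(f-\lambda v,\varphi_g)-(\Lambda,\nabla\varphi_g)-\langle KP_D,g\rangle .
\]
The left-hand side is at least $c|g|_{3/2}^2$. On the right, $\|\Lambda\|+|KP_D|_{-1/2}\le Cd$. Moreover $|g|_{1/2}\le C\mu^{-1}|g|_{3/2}$ and $|g|_{-1/2}\le C\mu^{-2}|g|_{3/2}$. With \eqref{phig} we find
\[
|g|_{3/2}\le C\mu^{-1}d+C\mu^{-2}\bigl(\|f\|+|\lambda|\,\|v\|\bigr).
\]
Together,
\begin{equation}\label{hest}
|h|_{3/2}\le C\bigl(\beta d|\lambda|^{-1/2}+\|\mathbf f\|_{X_0}/|\lambda|+\beta^{-2}\|v\|\bigr),
\end{equation}
with $C$ independent of $\beta$ and $\lambda$.

\medskip\noindent\textit{Step 5: Conclusion.}
Since $\|P\|_{H^1}\le C(\|\nabla P_D\|+|h|_{3/2})$, the estimates \eqref{diss}--\eqref{hest} give
\[
\|z\|_{X_0}^2\le C\bigl(\beta^2e/|\lambda|+\|\mathbf f\|_{X_0}^2/|\lambda|^2+\beta^{-4}\|z\|_{X_0}^2\bigr).
\]
We fix $\beta$ large and obtain $|\lambda|\,\|z\|_{X_0}\le C\|\mathbf f\|_{X_0}$. In particular $1-\cA$ is injective, hence invertible by Step~1. The uniform bound and a Neumann series extend the invertibility to the whole half-plane. Finally we apply \eqref{ell} to $(1-\cA)z=\mathbf f+(1-\lambda)z$.
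\end{proof}

\section{Maximal regularity for the linearized system}\label{linear}

For $(z,p)\in\bE\times L^2(H^1)$ put
\[
\cL(z,p)=\begin{pmatrix}\p_tv-\div\Lambda+\nabla p\\ \p_tP-\Delta P-S\nabla v\\ \p_th-v\cdot n\\ (\Lambda-pI)n+(KP)n\end{pmatrix}.
\]
Let $\bF$ be the space of all
\[
(f,G,k,\psi)\in L^2\bigl(0,T;L^2\times H^1\times H^{3/2}(\Ga)\times H^{1/2}(\Ga)\bigr)
\]
for which $G|_\Ga+B\nabla_\Ga k$ and $\Pi\psi$ belong to $\bG$, with the natural norm.

\begin{prop}\label{maxreg}
The map $(z,p)\mapsto(\cL(z,p),z(0))$ is an isomorphism from $\bE\times L^2(H^1)$ onto $\bF\times X_1$. Its inverse is bounded by a constant $C_\cL$ independent of $T\le1$.
\end{prop}

\begin{proof}
\textit{Step 1: Boundedness and uniqueness.}
Let $\cL(z,p)=(f,G,k,\psi)$. As $\p_tz$ takes values in $X_0$, on $\Ga$ we have
\[
G+B\nabla_\Ga k=-\Delta P-S\nabla v-B\nabla_\Ga(v\cdot n),\qquad \Pi\psi=\Pi\Lambda n .
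\]
By Lemma~\ref{products} both are bounded in $\bG$ by $C\|z\|_\bE$. If all data vanish, then $p=p(z)$, $z\in D(\cA)$ and $\p_tz=\cA z$ almost everywhere. By Proposition~\ref{sector}, $\cA$ generates an analytic semigroup, and so $z=0$.

\medskip\noindent\textit{Step 2: Removal of the initial value.}
Let $z_0=(v_0,P_0,h_0)\in X_1$. Since $\Ga$ is connected, $v_0$ has a solenoidal extension in $H^1(\R^3)$. Let $v$ be the heat flow of this extension, let $h=e^{t\Delta_\Ga}h_0$, and let $P$ be the sum of $P_h$ and the Dirichlet heat flow of $(P_0)_D\in H^2\cap H^1_0$. Then $z(0)=z_0$ and $\|z\|_\bE\le C\|z_0\|_{X_1}$. By Step~1 we may subtract this function and assume $z_0=0$.

\medskip\noindent\textit{Step 3: Removal of the boundary data.}
Put $\gamma=G|_\Ga+B\nabla_\Ga k$. Determine a tangent field $a$ and an $\So$-valued field $b$ by
\[
\Pi\bigl(\mathbb A(a\otimes n)\bigr)n=\Pi\bigl(\psi-(S^*\gamma)n\bigr),\qquad b=-\gamma-S(a\otimes n).
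\]
The matrix acting on $a$ is uniformly positive definite and belongs to $H^{3/2}(\Ga)$. Functions in this algebra are multipliers on $\bG$, so $a,b\in\bG$. Set
\[
z_1=\bigl(\operatorname{curl}\cR(a\times n),\ \cR b,\ 0\bigr)\in\bE .
\]
By Lemma~\ref{lift}, $z_1(0)=0$, and on $\Ga$
\[
v_1=0,\qquad \nabla v_1=a\otimes n,\qquad P_1=\p_nP_1=0,\qquad \Delta P_1=b .
\]
After subtracting $\cL(z_1,0)$ from the data we therefore have $\gamma=0$ and $\Pi\psi=0$. The pressure $-\cE(\psi\cdot n)$ removes the rest of $\psi$. A further pressure in $L^2(H^1_0)$ makes $f$ solenoidal.

\medskip\noindent\textit{Step 4: The reduced problem.}
Now $\mathbf f=(f,G,k)\in L^2(X_0)$, and it remains to solve $\p_tz=\cA z+\mathbf f$ with $z(0)=0$. Extend $\mathbf f$ by zero and take the Laplace transform on $\operatorname{Re}\lambda=1$. As in \cite{dS}, Proposition~\ref{sector} and the theorems of Plancherel and Paley--Wiener give a solution with $\|z\|_\bE+\|p(z)\|_{L^2(H^1)}\le C\|\mathbf f\|_{L^2(X_0)}$.
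\end{proof}

\section{The nonlinear terms}\label{nonlinear}

Let $Z^\circ=(P^\circ,0,0)$, where $P^\circ=Q^\circ-r(x,0,0)$. The letter $a$ denotes smooth functions, which may change from term to term, and $y^{[k]}$ denotes a monomial of degree at most $k$ in the components of $y$.

\begin{lemma}\label{structure}
The system \eqref{bulk}, \eqref{bc} is equivalent to $\cL(z,p)=\cN(z)$, where $\cN=(\cN_1,\cN_2,0,\cN_4|_\Ga)$. The components $\cN_2$ and $\cN_4$ are finite sums of terms
\begin{equation}\label{two}
\bigl(a(x,Z)-a(x,Z^\circ)\bigr)\nabla y,\qquad a(x,Z)\,y^{[2]},
\end{equation}
and $\cN_1$ is a finite sum of terms
\begin{equation}\label{three}
\begin{gathered}
\bigl(a(x,Z)-a(x,Z^\circ)\bigr)\p_tv,\qquad \bigl(a(x,Z)-a(x,Z^\circ)\bigr)\nabla^2y,\\
a(x,Z)\,y^{[1]}\nabla y,\qquad \nabla\bigl(a(x,Z^\circ)\bigr)\nabla y,\qquad a(x,Z)\,y^{[3]} .
\end{gathered}
\end{equation}
\end{lemma}

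\begin{proof}
The third equation is $\p_th=v\cdot n$. It allows us to replace $\p_t\eta$ by $w$ in the others. The quantities $\nabla\Theta$, $A$ and $\hat Q=Q\circ\Theta=P+r$ are smooth functions of $(x,Z)$. The gradient and the material derivative transform into
\[
\hat\nabla=(\nabla\Theta)^{-T}\nabla,\qquad \hat D_t=\p_t+\bigl((\nabla\Theta)^{-1}(Av-wFN)\bigr)\cdot\nabla .
\]
Write $\hat\Lambda=(\Sigma+pI)\circ\Theta$ and $\hat H=H\circ\Theta$, and keep the letter $p$ for $p\circ\Theta$. We multiply the momentum equation and the stress condition by $\nabla\Theta^T$. The system becomes
\begin{gather*}
\nabla\Theta^T\bigl[\hat D_t(Av)-\widehat{\div}(\hat\Lambda-\hat\nabla\hat Q\odot\hat\nabla\hat Q)\bigr]+\nabla p=0,\\
\hat D_t\hat Q=S(\hat Q)\hat\nabla(Av)+\hat H,\\
\nabla\Theta^T\hat\Lambda(\nabla\Theta)^{-T}n-pn=\bigl[(|\p_nQ|^2-\div_\Ga m-\sigma\kappa)\circ\Theta\bigr]n .
\end{gather*}
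The pressure appears exactly as in $\cL$.

Call an expression \emph{of order two} if it is a sum of terms $a(x,Z)\nabla y$ and $a(x,Z)y^{[2]}$. Its \emph{frozen part} is the sum of the corresponding terms $a(x,Z^\circ)\nabla y$. The difference between the two is of the form \eqref{two}. The fields $\hat\nabla\hat Q$, $m\circ\Theta$ and $\kappa\circ\Theta$ are affine in $\nabla Z$, with coefficients $a(x,Z)$. By the chain rule the following expressions are therefore of order two:
\[
\hat D_t\hat Q-\p_tP,\qquad \hat\nabla(Av),\qquad \hat H,\qquad \hat\Lambda,\qquad \hat\nabla\hat Q\odot\hat\nabla\hat Q,\qquad (\div_\Ga m)\circ\Theta .
\]
Here coefficients given on $\Ga$ are extended smoothly to $\overline\Om$. At $Z=Z^\circ$ we have $\nabla\Theta=A=I$ and $\hat Q=Q^\circ$. The derivatives $\nabla w$ and $\nabla^3\eta$ enter these expressions only with the factor $\p_\zeta r$, which vanishes there by \eqref{rzero}. The frozen parts are thus $0$, $\nabla v$, $\Delta P$, $\Lambda(z)$, $0$ and the second order part of $KP$, respectively. This proves the assertion on $\cN_2$ and $\cN_4$.

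A derivative of an expression of order two is a sum of terms $a\nabla^2y$, $a\,y^{[1]}\nabla y$ and $a\,y^{[3]}$. Also $\hat D_t(Av)-A\p_tv$ consists of terms of the last two kinds. In the momentum equation we freeze the coefficients of $\p_tv$ and $\nabla^2y$ at $Z^\circ$. The result is $\p_tv-\div\Lambda(z)$, up to the terms of $\div\Lambda(z)$ in which the derivative falls on $\nu(Q^\circ)$ or $S(Q^\circ)$. This gives \eqref{three}.
\end{proof}

For $z\in X_1$ put $\delta(z)=\|Z-Z^\circ\|_{L^\infty}+\|\nabla(Z-Z^\circ)\|_{L^3}$. By \eqref{osc}, every $z\in\bE$ satisfies
\begin{equation}\label{deltat}
\delta(z(t))\le\delta(z(0))+CT^{1/4}\|z\|_\bE .
\end{equation}

\begin{prop}\label{lip}
There are $\delta_1,C_0>0$, and for every $R>0$ there are $T_R,C_R>0$, with the following property. If $T\le T_R$, $\|z_i\|_\bE\le R$ and $\delta(z_i(0))\le\delta\le\delta_1$ for $i=1,2$, then
\begin{align*}
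\|\cN(z_1)\|_\bF&\le C_0\delta R+C_RT^{1/4},\\
\|\cN(z_1)-\cN(z_2)\|_\bF&\le(C_0\delta+C_RT^{1/4})\|z_1-z_2\|_\bE+C_R\|z_1(0)-z_2(0)\|_{X_1}.
\end{align*}
\end{prop}

\begin{proof}
By \eqref{deltat} we can choose $\delta_1$ and $T_R$ so that $\|\eta_i\|_{C^1}\le c_0/2$. The space $H^2$ is an algebra and acts on $H^1$ by multiplication. Hence $Z\mapsto a(x,Z)$ is bounded and Lipschitz continuous in $\bU$ on the set under consideration. For $\alpha_i=a(x,Z_i)-a(x,Z^\circ)$ this gives
\[
[\alpha_i]\le C\delta+C_RT^{1/4},\qquad [\alpha_1-\alpha_2]\le C_R\bigl(\|z_1(0)-z_2(0)\|_{X_1}+T^{1/4}\|z_1-z_2\|_\bE\bigr),
\]
with $C$ independent of $R$. It suffices to estimate $\cN_1$ in $L^2(L^2)$ and $\cN_2,\cN_4$ in $\bW$. For the leading terms of \eqref{two} write
\[
\alpha_1\nabla y_1-\alpha_2\nabla y_2=\alpha_1\nabla(y_1-y_2)+(\alpha_1-\alpha_2)\nabla y_2
\]
and apply \eqref{p1} and \eqref{p2}. The first line of \eqref{three} is treated in the same way. All other terms are multilinear in $a(x,Z)$ and $y$. Since $1\in\bV$ and $\nabla(a(x,Z^\circ))\in H^1$, the estimates \eqref{p2}--\eqref{p4} bound them by $C_RT^{1/4}$ and their differences by $C_RT^{1/4}\|z_1-z_2\|_\bE$.
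\end{proof}

\section{Proof of Theorem~\ref{local}}\label{prooflocal}

Take $Q^\circ=Q_0$, and fix $\delta_0>0$ with $2\delta_0\le\delta_1$ and $2\delta_0C_0C_\cL\le\frac14$. Consider data $z_0\in X_1$ with $\delta(z_0)\le\delta_0$ and $\|z_0\|_{X_1}\le R_0$. For large $R_0$ they contain a neighborhood of the given state.

\medskip\noindent\textit{Step 1: Existence.}
Let $R=2C_\cL R_0$ and
\[
\mathcal M=\{z\in\bE:\ z(0)=z_0,\ \|z\|_\bE\le R\}.
\]
This set is closed, and it is not empty by Proposition~\ref{maxreg}. For $z\in\mathcal M$ let $(\tilde z,p)$ solve $\cL(\tilde z,p)=\cN(z)$ with $\tilde z(0)=z_0$. Choose $T\le T_R$ with $C_\cL C_RT^{1/4}\le\frac14\min(1,R)$. Propositions~\ref{maxreg} and~\ref{lip} give
\[
\|\tilde z\|_\bE\le\tfrac R4+\tfrac R4+\tfrac R2,\qquad \|\tilde z_1-\tilde z_2\|_\bE\le\tfrac12\|z_1-z_2\|_\bE .
\]
The fixed point of $z\mapsto\tilde z$ is a strong solution. By \eqref{deltat} we may also assume that $\delta(z(t))\le2\delta_0$ on $[0,T]$.

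\medskip\noindent\textit{Step 2: Dependence on the data.}
For two such solutions the same propositions give
\begin{equation}\label{lipdep}
\|z_1-z_2\|_\bE+\|p_1-p_2\|_{L^2(H^1)}\le C\|z_1(0)-z_2(0)\|_{X_1}.
\end{equation}

\medskip\noindent\textit{Step 3: Uniqueness.}
Let $z'\in\bE$ be any solution with the same data, and let $[0,t_0]$ be the largest interval on which $z'=z$. Suppose that $t_0<T$. We have $\delta(z(t_0))\le2\delta_0$, and the norms of $z$ and $z'$ on $[t_0,t_0+\tau]$ are bounded by some $R'$ independent of $\tau$. Since $C_0$ does not depend on $R'$, the two propositions give $\|z-z'\|_\bE\le\frac12\|z-z'\|_\bE$ on this interval for small $\tau$. This contradicts the choice of $t_0$. \qed

\section{Global existence and decay near the ball}\label{decay}

We now prove the first part of Theorem~\ref{global}. Take $\Om=\bB$ and $Q^\circ=Q_*$. Then $N=x/|x|^3$ near $\Ga$, and the surface is the radial graph of $(1+3h)^{1/3}$. The state $z_*=(0,P^\circ,0)$ is a stationary solution, with pressure $-\frac12|\nabla Q_*|^2-f_B(Q_*)$ plus a constant. We regard $U$ as a function of $\mathbf e=(P-P^\circ,h)$, and we write $\|\mathbf e\|_*$ for the norm of $\mathbf e$ in $H^1\times H^{3/2}(\Ga)$.

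\begin{lemma}\label{convex}
Let $(\bB,Q_*)$ be coercive. There are $\varepsilon_1,c>0$ such that every state with $\|z-z_*\|_{X_1}\le\varepsilon_1$, volume $|\bB|$ and barycenter $0$ satisfies
\[
c\|\mathbf e\|_*^2\le U(\mathbf e)-U(0)\le C\|\mathbf e\|_*^2,\qquad DU(\mathbf e)\mathbf e\ge c\|\mathbf e\|_*^2 .
\]
\end{lemma}

\begin{proof}
The bulk part of $U$ is the integral over $\bB$ of a polynomial of degree two in $\nabla Z$ with coefficients $a(x,Z)$. The area is the integral of a smooth function of $(h,\nabla_\Ga h)$. Thus $U$ is smooth near $0$ in the norm of $X_1$. By H\"older's inequality and $H^1\subset L^6$, the form $D^2U(0)$ is bounded for $\|\cdot\|_*$, and
\[
\bigl|\bigl(D^2U(\theta\mathbf e)-D^2U(0)\bigr)[\mathbf e,\mathbf e]\bigr|\le C\varepsilon_1\|\mathbf e\|_*^2,\qquad 0\le\theta\le1 .
\]
The volume constraint reads $\int_\Ga h=0$. For such $\mathbf e$, Appendix~\ref{appB} shows that $DU(0)\mathbf e=0$ and $D^2U(0)[\mathbf e,\mathbf e]=\cQ(R,h)$, where
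\[
R=P-P^\circ+\eta\bigl(\p_\theta r(x,0,0)-(N\cdot\nabla)Q_*\bigr).
\]
By \eqref{Rbc} we have $\Pi Rn=-s\nabla_\Ga h$ on $\Ga$, and therefore $\|\mathbf e\|_*\le C\|R\|_{H^1}$.

The condition on the barycenter reads $\int_\Ga(1+3h)^{4/3}x=0$. So the projection $h_1$ of $h$ onto the span of $x_1,x_2,x_3$ is $O(|h|_0^2)$. Applying coercivity to $\mathbf e-(P_{h_1},h_1)$, we conclude that for small $\varepsilon_1$ the second derivative of $\theta\mapsto U(\theta\mathbf e)$ is comparable to $\|\mathbf e\|_*^2$ on $[0,1]$. Its first derivative vanishes at $0$, and the lemma follows.
\end{proof}

\noindent\textit{Step 1: Korn's inequality.}
Consider a time interval on which $\|z-z_*\|_{X_1}\le\varepsilon_1$. By Lemma~\ref{work} the volume stays equal to $|\bB|$, and the two momenta and the barycenter stay zero. For $\hat u=u\circ\Theta$ this gives
\[
\|D\hat u\|+\Bigl|\int_\bB\hat u\Bigr|+\Bigl|\int_\bB x\times\hat u\Bigr|\le C\mathcal D^{1/2}+C\varepsilon_1\|\hat u\|_{H^1}.
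\]
The left-hand side dominates $c\|\hat u\|_{H^1}$ by Korn's inequality in $\bB$. After decreasing $\varepsilon_1$ we obtain
\begin{equation}\label{korn}
\|v\|_{H^1}^2\le C\|\hat u\|_{H^1}^2\le C\mathcal D .
\end{equation}

\medskip\noindent\textit{Step 2: Decay in the energy space.}
We add a cross term to the energy, as Padula and Solonnikov \cite{PaS} did for Newtonian drops. Define $\varphi$ on $\Om(t)$ by $\varphi\circ\Theta=A\varphi_h$. At fixed $t$ this field is solenoidal, and by \eqref{cof} its normal component is the normal velocity of the family $\theta\mapsto\theta\mathbf e(t)$ at $\theta=1$. Let $Q'$ be the corresponding derivative of $Q$, that is,
\[
Q'\circ\Theta=P-P^\circ+\eta\,\p_\theta r+\p_\zeta r\,\nabla\eta+\bigl((\nabla\Theta)^{-1}(A\varphi_h-\eta FN)\bigr)\cdot\nabla\hat Q .
\]
Then $\delta U(\varphi,Q')=DU(\mathbf e)\mathbf e$ and $\|\varphi\|_{H^1}+\|Q'\|_{L^2}\le C\|\mathbf e\|_*$. Lemmas~\ref{work} and~\ref{convex} yield
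\[
\int_{\Om(t)}\dot u\cdot\varphi\le-c\|\mathbf e\|_*^2+C\mathcal D^{1/2}\|\mathbf e\|_* .
\]
Moreover $\p_t\varphi_h=\varphi_{v\cdot n}$ and $|\p_tA|\le C(|w|+|\nabla w|)$, while $A$ and $\varphi_h$ are bounded in $H^2$. Hence $\|\hat D_t(A\varphi_h)\|\le C\|v\|_{H^1}$. With \eqref{korn} we arrive at
\[
\frac d{dt}\int_{\Om(t)}u\cdot\varphi\le-\frac c2\|\mathbf e\|_*^2+C\mathcal D .
\]
For small $\vartheta>0$ the function
\[
\mathcal H=\frac12\int_{\Om(t)}|u|^2+U(\mathbf e)-U(0)+\vartheta\int_{\Om(t)}u\cdot\varphi
\]
is therefore comparable to $\|z-z_*\|_{X_0}^2$, and by \eqref{energy} it satisfies $\mathcal H'\le-2c_1\mathcal H$ with some $c_1>0$. Thus
\begin{equation}\label{lowdecay}
\|z(t)-z_*\|_{X_0}\le Ce^{-c_1t}\|z(0)-z_*\|_{X_1}
\end{equation}
as long as $\|z-z_*\|_{X_1}\le\varepsilon_1$.

\medskip\noindent\textit{Step 3: Iteration.}
Fix the time $T$ of Section~\ref{prooflocal} for data near $z_*$; constants may now depend on it. Put $t_0=0$. Suppose that the solution exists and satisfies $\|z-z_*\|_{X_1}\le\varepsilon_1$ up to a time $t_j$, and that $a_j=\|z(t_j)-z_*\|_{X_1}$ is small. Then it extends to $[t_j,t_j+T]$. Comparison with $z_*$ in \eqref{lipdep} shows that on this interval
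\[
\|z-z_*\|_{C(X_1)}+\|z-z_*\|_{L^2(X_2)}\le Ca_j\le\varepsilon_1 .
\]
Choose $t_{j+1}\in[t_j+T/2,t_j+T]$ with $\|z(t_{j+1})-z_*\|_{X_2}\le Ca_j$. The inequality $\|\cdot\|_{X_1}^2\le C\|\cdot\|_{X_0}\|\cdot\|_{X_2}$ and \eqref{lowdecay} give
\[
a_{j+1}\le\tfrac12a_j+Ce^{-c_1jT/2}a_0 .
\]
Hence $a_j\le Ce^{-c_2j}a_0$ with constants independent of $j$. If $a_0$ is small, the induction never stops, and the solution is global and decays exponentially in $X_1$. Near $z_*$ the quantity $\|z-z_*\|_{X_1}$ is comparable to the distance used in Theorem~\ref{global}. This proves the first part of the theorem. Cases (i) and (ii) are verified in Appendix~\ref{appB}. \qed

\appendix

\section{Proof of Lemma~\ref{stokes}}\label{appA}

Subtracting $\varphi_{v\cdot n}$ and changing $M$, we may assume $v\cdot n=0$. Let $\mathcal W$ be the space of test functions, and put $\mathfrak a(v,\varphi)=(\mathbb A\nabla v,\nabla\varphi)$ and $Y=\|f\|+\|M\|_{H^1}+\|v\|_{H^1}$.

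Assume first that $\nu$ and $S$ are smooth. Let $X$ be a smooth vector field tangent to $\Ga$, with flow $\chi_\theta$. The maps
\[
T_\theta\varphi=\det(\nabla\chi_\theta)(\nabla\chi_\theta)^{-1}\varphi\circ\chi_\theta
\]
preserve $\mathcal W$. A change of variables gives, for $\varphi\in\mathcal W$,
\begin{align*}
|\mathfrak a(T_\theta v,\varphi)-\mathfrak a(v,T_{-\theta}\varphi)|&\le C|\theta|(Y+Y')\|\varphi\|_{H^1},\\
|\mathfrak a(v,T_{-\theta}\varphi-\varphi)|&\le C|\theta|\,Y\|\varphi\|_{H^1}.
\end{align*}
The second line uses the equation. In the first, $Y'$ may be taken to be either $\|\nabla\mathbb A\|_{L^\infty}\|\nabla v\|$ or $\|\nabla\mathbb A\|_{L^6}\|\nabla v\|_{L^3}$. The constant depends on $\mathbb A$ only through $\|\mathbb A\|_{L^\infty}$. We add the two lines, choose $\varphi=T_\theta v-v$, and use Korn's inequality. Letting $\theta\to0$ we get $\|\p_X\nabla v\|\le C(Y+Y')$.

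De Rham's theorem provides a pressure with $\|p\|\le CY$. Applying $\p_X$ to the equation shows that $\p_Xp$ and its gradient are bounded in $H^{-1}$ by $C(Y+Y')$. Ne\v cas' inequality $\|g\|\le C(\|g\|_{H^{-1}}+\|\nabla g\|_{H^{-1}})$, which holds whenever the right-hand side is finite \cite[Ch.~IV]{BF}, gives the same bound for $\|\p_Xp\|$.

It remains to control $\p_n^2v$ near $\Ga$. Its normal component is given by $\p_n\div v=0$. The tangential part of the equation expresses $\Pi(\mathbb A(\p_n^2v\otimes n))n$ by quantities already estimated. Since $\mathbb A(a\otimes n):(a\otimes n)\ge\nu|a|^2$, this determines the tangential component. Thus $v\in H^2$, $p\in H^1$ and
\[
\|v\|_{H^2}+\|\nabla p\|\le C\bigl(Y+\|\nabla\mathbb A\|_{L^6}\|\nabla v\|_{L^3}\bigr).
\]
The last term is absorbed by interpolation. The resulting constant depends only on $\min\nu$ and $\|\mathbb A\|_{H^2}$.

In general, approximate $\nu$ and $S$ in $H^2$ by smooth coefficients. Solve $\mathfrak a_j(v_j,\varphi)+(v_j,\varphi)=(f+v,\varphi)+(M,\nabla\varphi)$ in $\mathcal W$. The $v_j$ are bounded in $H^2$ and converge to $v$ in $H^1$, which gives the estimate. Finally, every smooth tangent field on $\Ga$ is the trace of an element of $\mathcal W$. So the boundary condition follows by integration by parts. \qed

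\section{The second variation at the radial hedgehog}\label{appB}

\subsection{Derivation of \eqref{second}}
By density it suffices to treat smooth $\mathbf e$ with $\int_\Ga h=0$. The family $\theta\mapsto\theta\mathbf e$ is then smooth and preserves the volume. Let $V$ be its normal velocity and $R=\p_\theta Q$ the derivative at a fixed point of space. The anchoring condition gives $R=-q'(n)\nabla_\Ga V-V\p_nQ$ on the boundary, and therefore
\begin{gather*}
\frac{dU}{d\theta}=-\int H:R+\oint\gamma V,\\
\gamma=\tfrac12|\nabla_\Ga Q|^2-\tfrac12|\p_nQ|^2+f_B(Q)+\div_\Ga m+\sigma\kappa .
\end{gather*}
At $\theta=0$ we have $H=0$, $m=0$, $V=\rho:=h$, and $\gamma$ is constant. Since $\oint V=0$ for all $\theta$, the first derivative vanishes there, and
\begin{equation}\label{d2U}
\frac{d^2U}{d\theta^2}\Big|_{\theta=0}=\int_\bB\bigl(|\nabla R|^2+f_B''(Q_*)[R,R]\bigr)-\int_\Ga\p_nR:R+\int_\Ga\gamma'\rho .
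\end{equation}
Primes on boundary quantities denote derivatives along the radial motion of the boundary.

Put $b=n\otimes\nabla_\Ga\rho+\nabla_\Ga\rho\otimes n$, so that $R=-sb-s_1\rho q_0$ on $\Ga$. We have $n'=-\nabla_\Ga\rho$ and $\kappa'=-\Delta_\Ga\rho-2\rho$. On the boundary $f_B(Q)$ is constant, and $\frac12|\nabla_\Ga Q|^2=s^2|\nabla_\Ga n|^2$ has the derivative $2s^2\kappa'$. Further, $\p_nQ_*=s_1q_0$ and $m=2s\,\Pi(\p_nQ)n$, whence
\[
(\p_nQ)'=\p_nR+s_2\rho q_0-sb,\qquad m'=2s\bigl(\Pi(\p_nR)n+(s_1-s)\nabla_\Ga\rho\bigr).
\]
Using $|q_0|^2=\frac23$ and $q_0:b=0$, we find
\begin{align*}
\int_\Ga\gamma'\rho=\int_\Ga\Bigl(&\p_nR:R+(\sigma+2s^2)\bigl(|\nabla_\Ga\rho|^2-2\rho^2\bigr)\\
&-2s(s_1-s)|\nabla_\Ga\rho|^2-\tfrac23s_1s_2\rho^2\Bigr).
\end{align*}
Inserting this in \eqref{d2U} gives \eqref{second}.

\subsection{Coercivity in case (ii)}
From now on $\rho$ is orthogonal to $1,x_1,x_2,x_3$. The next eigenvalue of $-\Delta_\Ga$ is $6$, so
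\begin{equation}\label{area}
\int_\Ga\bigl(|\nabla_\Ga\rho|^2-2\rho^2\bigr)\ge\tfrac47\int_\Ga\bigl(|\nabla_\Ga\rho|^2+\rho^2\bigr).
\end{equation}
Let $\mathfrak b(R)$ be the first integral in \eqref{second}. We claim that $\mathfrak b(R)\ge c\|R\|_{H^1}^2-C|R|_0^2$ on $H^1(\bB;\So)$. Otherwise there are $R_j$ of norm one with $\mathfrak b(R_j)+j|R_j|_0^2\le1/j$. A weak limit lies in $H^1_0$ and has $\mathfrak b\le0$, so it vanishes. Then $R_j\to0$ in $L^2$, and hence in $H^1$, which is impossible. By \eqref{Rbc}, $|R|_0\le C|\rho|_1$. The claim and \eqref{area} therefore give coercivity for large $\sigma$.

\subsection{Coercivity in case (i)}
By \eqref{area} it suffices to treat $\sigma=0$. Let first $\varepsilon=0$. Then $\omega(|x|)=s|x|^2$ and $s_1=s_2=2s$, so that
\[
\cQ(R,\rho)=\|\nabla R\|^2-\tfrac{20}3s^2|\rho|_0^2,\qquad R|_\Ga=-sg,\quad g=b+2\rho q_0 .
\]
We claim that
\begin{equation}\label{steklov}
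\|\nabla\cE g\|^2\ge\tfrac{184}{15}|\rho|_0^2 .
\end{equation}
Both sides are rotation invariant quadratic forms in $\rho$. So we may assume that $\rho$ is a spherical harmonic of degree $l\ge2$. Then
\[
|g|_0^2=\bigl(2l(l+1)+\tfrac83\bigr)|\rho|_0^2 .
\]
Recall that $\|\nabla\cE g\|^2=\sum_kk|g_k|_0^2$, where the $g_k$ are the components of $g$ of degree $k$.

The mean $\bar g\in\So$ depends equivariantly on $\rho$, and $\So$ is the irreducible representation of degree two. For $l\ge3$ we thus have $\bar g=0$, and $\|\nabla\cE g\|^2\ge|g|_0^2\ge\frac{80}3|\rho|_0^2$.

For $l=2$ write $\rho=x\cdot Mx$ with $M\in\So$. Then
\[
g=2(x\otimes Mx+Mx\otimes x)-2\rho\,x\otimes x-\tfrac23\rho I .
\]
The means of $x\otimes Mx$, $\rho\,x\otimes x$ and $\rho^2$ over the sphere are $\frac13M$, $\frac2{15}M$ and $\frac2{15}|M|^2$. Hence $\bar g=\frac{16}{15}M$ and $|\bar g|_0^2=\frac{128}{15}|\rho|_0^2$. As $g$ is even,
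\[
\|\nabla\cE g\|^2\ge2|g-\bar g|_0^2=2\bigl(\tfrac{44}3-\tfrac{128}{15}\bigr)|\rho|_0^2=\tfrac{184}{15}|\rho|_0^2 .
\]
This proves \eqref{steklov}.

Dirichlet's principle now gives $\|\nabla R\|^2\ge\frac{184}{15}s^2|\rho|_0^2$, and hence
\[
\cQ(R,\rho)\ge\tfrac{21}{46}\|\nabla R\|^2 .
\]
The mean of $R$ over $\Ga$ is at most $C|\rho|_0\le C\|\nabla R\|$. By Poincar\'e's inequality $\cQ$ is coercive.

For small $\varepsilon>0$ the implicit function theorem in $C^{2,1/2}(\overline\bB)$ provides a locally unique solution $Q_*$ of $\Delta Q=\varepsilon^2f'(Q)$ with boundary value $q(n)$. It is smooth, and it is equivariant by uniqueness, so it is a radial hedgehog. It tends to the harmonic one in $C^2(\overline\bB)$ as $\varepsilon\to0$. Since $|\rho|_1\le C\|R\|_{H^1}$, the form $\cQ$ changes only by $o(1)\|R\|_{H^1}^2$ when the coefficients are replaced by their limits and $R$ by $R+(s_1-2s)\cE(\rho q_0)$. The latter field satisfies \eqref{Rbc} for $\varepsilon=0$. Thus coercivity persists, and the proof of Theorem~\ref{global} is complete. \qed

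\end{document}
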